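\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathbb S}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newtheorem{teor}{Theorem}[section]
\newtheorem{propo}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{The affine Brezis--Nirenberg problem beyond the principal eigenvalue
\footnote{2020 Mathematics Subject Classification: 35J92; 35B33; 35J20}
\footnote{Key words: affine $p$-Laplace operator, critical exponent, compactness, infinitely many solutions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule\vspace{0.2cm}
\noindent{\bf Abstract.}
Leite and Montenegro solved the Brezis--Nirenberg problem for the affine $p$-Laplace operator for parameters $\lambda$ below the principal eigenvalue, and asked what happens above it. We prove that on star-shaped domains of dimension $n>p^2+p$ there are infinitely many solutions for every $\lambda>0$. For $p=2$ and arbitrary smooth domains, we obtain a solution for every $\lambda>0$ if $n\ge5$, and for every $\lambda>0$ outside the min-max spectrum if $n=4$. Finally, for all $n\geq 3$ and $1<p<n$, we construct a smooth bounded domain on which there are infinitely many \emph{positive} solutions for every $\lambda>0$. Thus the classical nonexistence theorem for positive solutions fails for the affine operator.
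\vspace{0.3cm}\hrule

\section{Introduction and main results}

Let $1<p<n$ and $p^*=\frac{np}{n-p}$. The affine $L^p$ energy of a nonzero function $u\in W^{1,p}(\R^n)$ is
\[
\E_p(u)=\alpha_{n,p}\Big(\int_{\s^{n-1}}\Psi_\xi(u)^{-\frac np}\,d\sigma(\xi)\Big)^{-\frac1n},
\qquad \Psi_\xi(u)=\int_{\R^n}|\nabla u\cdot\xi|^p\,dx,
\]
where $\alpha_{n,p}$ is chosen so that $\E_p(u)=\|\nabla u\|_p$ for radial $u$. We put $\E_p(0)=0$. Lutwak, Yang and Zhang \cite{LYZ} proved that
\begin{equation}\label{Sob}
S\|u\|_{p^*}^p\le\E_p^p(u)\le\|\nabla u\|_p^p,
\end{equation}
where $S$ is the best constant in the classical Sobolev inequality. Set
\[
g_u(\xi)=\alpha_{n,p}^{-n}\,\E_p^{n+p}(u)\,\Psi_\xi(u)^{-\frac{n+p}p},\qquad
H_u^p(\zeta)=\int_{\s^{n-1}}g_u(\xi)|\xi\cdot\zeta|^p\,d\sigma(\xi),
\]
and $\HH_u=H_u^{p-1}\nabla H_u$. The first variation of $\frac1p\E_p^p$ is the affine $p$-Laplace operator $\Delta_p^\A u=-{\rm div}\,\HH_u(\nabla u)$ of Haddad, Jim\'enez and Montenegro \cite{HJM}. For $p=2$ it is due to Schindler and Tintarev \cite{ST}.

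Let $\Omega\subset\R^n$ be a bounded domain with $C^{2,\alpha}$ boundary and outward normal $\nu$. For $p<q\le p^*$ we consider
\begin{equation}\label{P}
\left\{\begin{array}{rcll}
\Delta_p^\A u&=&|u|^{q-2}u+\lambda|u|^{p-2}u&\text{in }\Omega,\\
u&=&0&\text{on }\partial\Omega.
\end{array}\right.
\end{equation}
A \emph{solution} always means a nonzero weak solution in $W^{1,p}_0(\Omega)$. We call $\Omega$ \emph{star-shaped} if, after a translation, $x\cdot\nu>0$ on $\partial\Omega$. The min-max eigenvalues of $\Delta_p^\A$, defined in \eqref{levels}, are denoted by $\lambda_1^\A\le\lambda_2^\A\le\cdots$. The first one is the principal eigenvalue of \cite{HJM}.

For $q=p^*$, Leite and Montenegro \cite{LM} found a positive least energy solution for $0<\lambda<\lambda_1^\A$ if $n\ge p^2$, and for $\lambda$ in a left neighbourhood of $\lambda_1^\A$ if $n<p^2$. They showed that no least energy solution exists for $\lambda\ge\lambda_1^\A$. Motivated by the theorems of Degiovanni and Lancelotti \cite{DL} and of Guedda and V\'eron \cite{GV} on the $p$-Laplacian, they raised two questions about this range.
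\begin{itemize}
\item[(Q1)] Is there a solution for every $\lambda>\lambda_1^\A$ that is not a min-max eigenvalue?
\item[(Q2)] Is it true that there is no positive solution for $\lambda\ge\lambda_1^\A$?
\end{itemize}
Later work on $\Delta_p^\A$ treats variational methods and subcritical multiplicity \cite{LM2,LRS1,LRS2}, isoperimetric problems \cite{MS}, and the critical equation on $\R^n$ \cite{FLY}. We know of no earlier result on (Q1) or (Q2).

Our first theorem removes the upper bound on $\lambda$, with no exceptional values, and gives infinitely many solutions.

\begin{teor}\label{T1}
If $q=p^*$, $n>p^2+p$ and $\Omega$ is star-shaped, then for every $\lambda>0$ problem \eqref{P} has a sequence of $C^1$ solutions $u_k$ with $\E_p(u_k)\to\infty$.
\end{teor}

On such domains there is no solution for $\lambda<0$, by Proposition \ref{Poh} below. Theorem \ref{T1} rests on the following compactness result. Its first part has no counterpart for the $p$-Laplacian. It is needed because $\E_p$ does not control the gradient norm.

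\begin{teor}\label{T2}
Let $\Omega$ be star-shaped, $\lambda>0$ and $M>0$. Let $\mathcal S$ be the set of all solutions of \eqref{P}, with any $q\in(p,p^*]$, that satisfy $\E_p(u)\le M$.
\begin{itemize}
\item[\rm(i)] There is $C$ such that $\|\nabla u\|_p\le C\E_p(u)$ for all $u\in\mathcal S$.
\item[\rm(ii)] If $n>p^2+p$, then $\mathcal S$ is bounded in $L^\infty(\Omega)$ and relatively compact in $W_0^{1,p}(\Omega)$.
\end{itemize}
\end{teor}

The next theorem makes no assumption on the shape of $\Omega$. It answers (Q1) for the affine Laplacian in all dimensions $n\ge p^2=4$.

\begin{teor}\label{T3}
If $q=p^*$, then \eqref{P} has a $C^1$ solution in each of the following cases:
\begin{itemize}
\item[\rm(i)] $\lambda_k^\A-S|\Omega|^{-p/n}<\lambda<\lambda_k^\A$ for some $k\geq 1$;
\item[\rm(ii)] $p=2$, $n\ge5$ and $\lambda>0$;
\item[\rm(iii)] $p=2$, $n=4$, $\lambda>0$ and $\lambda\ne\lambda_k^\A$ for all $k$.
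\end{itemize}
\end{teor}

The answer to (Q2) is negative. In fact, on some domains no upper bound on $\lambda$ holds for positive solutions.

\begin{teor}\label{T4}
Let $n\ge3$, $1<p<n$ and $q=p^*$. There is a bounded $C^\infty$ domain $\Omega$ such that, for every $\lambda>0$, problem \eqref{P} has infinitely many positive $C^1$ solutions. These solutions have bounded affine energy and are unbounded in $W_0^{1,p}(\Omega)$.
\end{teor}

In particular, Theorem \ref{T2} is false for general smooth domains. We do not settle (Q1) in full. For $p\ne2$, our only result is Theorem \ref{T3}(i) when $n\le p^2+p$ or $\Omega$ is not star-shaped. The same applies to $p=2$, $n=3$.

The classical models for Theorem \ref{T1} are due to Devillanova and Solimini \cite{DS} for $p=2$ and to Cao, Peng and Yan \cite{CPY} for general $p$. From them we take the subcritical approximation and the local Pohozaev identity on a well-chosen annulus. We replace their decomposition into bubbles by an estimate on level sets. The models for Theorem \ref{T3} are \cite{CFS,PSY} for (i) and \cite{CFP,DL} for (ii) and (iii).

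The new difficulty is that a sequence of solutions may flatten under the action of $SL(n)$. On star-shaped domains we exclude this in Proposition \ref{nondeg}, using the fact that the integral of the stress tensor of an affine solution is a multiple of the identity. The same flattening produces the solutions of Theorem \ref{T4}.

Section 2 contains the variational tools, and Theorem \ref{T2} is proved in Section 3. Theorems \ref{T1} and \ref{T3} are proved in Section 4, and Theorem \ref{T4} in Section 5.

\section{The variational setting}

Functions are extended by zero outside their domain. For nonzero $u\in W^{1,p}(\R^n)$, the map $\xi\mapsto\Psi_\xi(u)^{1/p}$ is a norm on $\R^n$. If $L_u$ is its unit ball, then
\begin{equation}\label{vol}
\E_p(u)=\alpha_{n,p}(n|L_u|)^{-1/n}.
\end{equation}
Hence $\E_p$ is invariant under $SL(n)$, and $\E_p(u)/\|u\|_{p^*}$ is invariant under all invertible affine maps. Away from $0$, the functional $\E_p^p$ is $C^1$, with derivative $\varphi\mapsto p\int\HH_u(\nabla u)\cdot\nabla\varphi$; see \cite{LM2}. It is weakly lower semicontinuous on $W^{1,p}_0(\Omega)$ \cite[Theorem 2.1]{LM}.

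We call a family of nonzero functions \emph{balanced} if $\max_{\s^{n-1}}\Psi_\xi(u)\le C\min_{\s^{n-1}}\Psi_\xi(u)$ with one constant $C$. On such a family, with uniform constants,
\[
\|\nabla u\|_p\asymp\E_p(u),\qquad g_u\asymp1,\qquad H_u(\zeta)\asymp|\zeta|,\qquad|\HH_u(\zeta)|\le C|\zeta|^{p-1}.
\]
Parts (i)--(iii) of the next proposition are essentially known \cite{HJM,HL,MS}.

\begin{propo}\label{basic}
Let $u,v\in W^{1,p}(\R^n)$ be nonzero.
\begin{itemize}
\item[\rm(i)] $\E_p^p(v)\le\int H_u^p(\nabla v)$, with equality if $v=u$.
\item[\rm(ii)] There is an even continuous map $u\mapsto T_u\in SL(n)$ such that the functions $u\circ T_u$ form a balanced family.
\item[\rm(iii)] If $u\in W_0^{1,p}(\Omega)$, then $\Psi_\xi(u)\ge c\|u\|_p^p$ on $\s^{n-1}$ and $\|u\|_p^{n-1}\|\nabla u\|_p\le C\E_p^n(u)$.
\item[\rm(iv)] $\int\HH_u(\nabla u)\otimes\nabla u=\frac1n\E_p^p(u)\,I$.
\end{itemize}
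\end{propo}

\begin{proof}
Part (i) is a restatement of H\"older's inequality on the sphere,
\[
\int\Psi_\xi(u)^{-\frac np}\le\Big(\int\Psi_\xi(u)^{-\frac{n+p}p}\Psi_\xi(v)\Big)^{\frac n{n+p}}\Big(\int\Psi_\xi(v)^{-\frac np}\Big)^{\frac p{n+p}}.
\]
For (ii), let $T_u$ be the positive symmetric matrix of determinant one that maps a ball onto the John ellipsoid of $L_u$. It depends continuously on $u$, and $L_{u\circ T_u}=T_u^{-1}L_u$. John's theorem gives the claim.

The first inequality in (iii) is the one-dimensional Poincar\'e inequality. Let $\sigma_1\le\dots\le\sigma_n$ be the reciprocals of the semiaxes of the John ellipsoid. Then $\E_p^n(u)\asymp\sigma_1\cdots\sigma_n$, $\sigma_n\asymp\|\nabla u\|_p$ and $\sigma_1\ge c\|u\|_p$, which gives the second.

By \eqref{vol}, replacing the vector field $\nabla u$ by $(I+tB)\nabla u$ multiplies $\E_p^p$ by $\det(I+tB)^{p/n}$. Differentiating at $t=0$ gives $\int\HH_u(\nabla u)\cdot B\nabla u=\frac1n\E_p^p(u)\,{\rm tr}B$ for every matrix $B$, which is (iv).
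\end{proof}

We use the cohomological index $i(\cdot)$ of Fadell and Rabinowitz \cite{FR}; see also \cite[Chapter 2]{PAO}. It is monotone under odd continuous maps and satisfies $i(\R^N\setminus\{0\})=N$. Suspension increases it by one, and a compact symmetric set has a neighbourhood of the same index. Let $\mathcal F_k$ be the class of compact symmetric sets $A\subset W_0^{1,p}(\Omega)\setminus\{0\}$ with $i(A)\ge k$. Put
\[
\Phi(u)=\E_p^p(u)-\lambda\|u\|_p^p,\qquad X_q=\{u\in W_0^{1,p}(\Omega):\|u\|_q=1\},
\]
\begin{equation}\label{levels}
c_k(q)=\inf_{A\in\mathcal F_k}\max_{u\in A}\frac{\Phi(u)}{\|u\|_q^p},\qquad
\lambda_k^\A=\inf_{A\in\mathcal F_k}\max_{u\in A}\frac{\E_p^p(u)}{\|u\|_p^p}.
\end{equation}
By the min-max principle for even functionals on $C^1$ manifolds \cite{Gh,Sz}, $c_k(q)$ is a critical value of $\Phi|_{X_q}$ whenever the Palais--Smale condition holds at that level. If $q>p$ and $u$ is a critical point at a level $c>0$, then $c^{1/(q-p)}u$ solves \eqref{P}.

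Below, $R_h(s)={\rm sign}(s)(|s|-h)_+$.

\begin{propo}\label{PS}
\begin{itemize}
\item[\rm(i)] If $u_j\rightharpoonup u\ne0$ in $W^{1,p}_0(\Omega)$ and $\int\HH_{u_j}(\nabla u_j)\cdot\nabla(u_j-u)\to0$, then $u_j\to u$ strongly.
\item[\rm(ii)] $\Phi|_{X_q}$ satisfies the Palais--Smale condition at all levels if $p\le q<p^*$, and at all levels $c<S$ if $q=p^*$.
\end{itemize}
\end{propo}

\begin{proof}
(i) The sequence is balanced by Proposition \ref{basic}(iii), so $g_{u_j}\asymp1$. We have
\[
\HH_{u_j}(\zeta)=\int_{\s^{n-1}} g_{u_j}(\xi)|\xi\cdot\zeta|^{p-2}(\xi\cdot\zeta)\,\xi\,d\sigma(\xi).
\]
Weak convergence and dominated convergence in $\xi$ give $\int\HH_{u_j}(\nabla u)\cdot\nabla(u_j-u)\to0$. Hence
\[
\int\big(\HH_{u_j}(\nabla u_j)-\HH_{u_j}(\nabla u)\big)\cdot\nabla(u_j-u)\to0.
\]
As an integral in $(x,\xi)$, this has a nonnegative integrand, so we may replace $g_{u_j}$ by $1$. We obtain $\int(|\nabla u_j|^{p-2}\nabla u_j-|\nabla u|^{p-2}\nabla u)\cdot\nabla(u_j-u)\to0$, and strong convergence follows.

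(ii) Let $u_j$ be a Palais--Smale sequence at level $c$. Then $\E_p(u_j)$ and $\|u_j\|_{p^*}$ are bounded. Moreover $\liminf\|u_j\|_p>0$. For $q<p^*$ this follows by interpolation, and for $q=p^*$ from $\lambda\|u_j\|_p^p\ge S-c-o(1)$. By Proposition \ref{basic}(iii), we may assume that $u_j\to u\ne0$ weakly and almost everywhere. Also
\begin{equation}\label{pseq}
\Delta_p^\A u_j-\lambda|u_j|^{p-2}u_j-c|u_j|^{q-2}u_j\to0\quad\text{in }W^{-1,p'}(\Omega).
\end{equation}
By (i), it is enough to prove convergence in $L^q$. This is clear for $q<p^*$.

For $q=p^*$, let $m=\lim_{h\to\infty}\limsup_j\|R_hu_j\|_{p^*}^{p^*}\le1$. Test \eqref{pseq} with $R_hu_j$. By Proposition \ref{basic}(i), the principal term is at least $S\|R_hu_j\|_{p^*}^p$. Moreover
\[
0\le\int\big(|u_j|^{p^*-1}|R_hu_j|-|R_hu_j|^{p^*}\big)\le p^*h\int_{|u_j|>h}|u_j|^{p^*-1}\le p^*\int_{|u|\ge h}|u|^{p^*}+o(1).
\]
Letting $j\to\infty$ and then $h\to\infty$ gives $Sm^{p/p^*}\le c_+m$. Hence $m=0$, and $u_j\to u$ in $L^{p^*}$.
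\end{proof}

The case $q=p$ shows that the $\lambda_k^\A$ are eigenvalues. We now prove that the critical min-max levels diverge, without using any Palais--Smale condition. A related statement for linear subspaces goes back to Bourgain and Gromov \cite{BG}.

\begin{propo}\label{index}
For every $M$, the set $\{u\in X_{p^*}:\E_p(u)\le M\}$ has finite index. Consequently $c_k(p^*)\to\infty$ and $\lambda_k^\A\to\infty$.
\end{propo}

\begin{proof}
The map $u\mapsto v=u\circ T_u$ is odd and continuous into $L^{p^*}(\R^n)$, with $\|v\|_{p^*}=1$ and $\|\nabla v\|_p\le CM$. For a dyadic cube $Q$, put $a_Q(v)=|Q|^{1/p^*-1}\int_Qv$, and let $a=\sup_Q|a_Q(v)|$.

We first use Hedberg's argument \cite{He}. Let $\mathcal M$ be the maximal function of $|\nabla v|$. By the Poincar\'e inequality, for almost every $x$ and every $\ell\in2^{\mathbb Z}$,
\[
|v(x)|\le a\ell^{1-n/p}+C\ell\mathcal M(x).
\]
Optimizing in $\ell$ gives $|v|\le Ca^{p/n}\mathcal M^{p/p^*}$. By the maximal theorem, $a>2b$ for some $b=b(n,p,M)>0$.

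Let $t_Q=b|Q|^{-1/p^*}$. If $|a_Q(v)|>2b$, then $\int_{Q\cap\{|v|>t_Q\}}|v|\ge t_Q|Q|=b^{p^*}t_Q^{1-p^*}$. The number of such cubes is therefore at most
\[
b^{-p^*}\int|v(x)|\sum_{Q\ni x,\ t_Q<|v(x)|}t_Q^{p^*-1}\,dx\le Cb^{-p^*}\le N,
\]
for an integer $N$ independent of $v$. Choose distinct numbers $s_Q\in(0,1)$ and define
\[
\Gamma(v)=\sum_QR_{2b}(a_Q(v))\,(1,s_Q,\dots,s_Q^{N-1})\in\R^N.
\]
The sum has between $1$ and $N$ nonzero terms, so $\Gamma(v)\ne0$ by Vandermonde's determinant. The map $\Gamma$ is odd. It is continuous because $|a_Q(v)-a_Q(v')|\le\|v-v'\|_{p^*}$. So the index is at most $N$. The last assertion follows since $\|u\|_p\le C\|u\|_{p^*}$.
\end{proof}

\section{Some properties of weak solutions}

Solutions of \eqref{P} belong to $C^1(\overline\Omega)$ by \cite[Proposition 3.1]{LM}, whose proof uses only the growth of the right-hand side. To a solution $u$ we associate the stress tensor
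\[
\Theta=\HH_u(\nabla u)\otimes\nabla u-\Big(\frac1pH_u^p(\nabla u)-\frac1q|u|^q-\frac\lambda p|u|^p\Big)I.
\]

\begin{propo}\label{Poh}
Let $u$ solve \eqref{P}, and let $d\mu=(1-\frac1p)H_u^p(\nabla u)\,d\sigma$ on $\partial\Omega$. For every $V\in C^1(\overline\Omega;\R^n)$,
\begin{equation}\label{poh}
\int_\Omega\sum_{i,k}\Theta_{ik}\,\partial_iV_k=\int_{\partial\Omega}V\cdot\nu\,d\mu.
\end{equation}
Moreover,
\begin{equation}\label{iso}
\int_\Omega\Theta=\frac PnI,\qquad
P:=\int_{\partial\Omega}x\cdot\nu\,d\mu=\lambda\|u\|_p^p+\Big(\frac nq-\frac n{p^*}\Big)\|u\|_q^q.
\end{equation}
\end{propo}

\begin{proof}
Formula \eqref{poh} is the identity of Degiovanni, Musesti and Squassina \cite{DMS} for $C^1(\overline\Omega)$ solutions, applied to the fixed strictly convex integrand $\frac1pH_u^p$. Taking $V=x$, and testing the equation with $u$, gives $\int{\rm tr}\,\Theta=P$ and the formula for $P$. By Proposition \ref{basic}(iv), $\int\Theta$ is a multiple of $I$.
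\end{proof}

\begin{propo}\label{nondeg}
The family $\mathcal S$ of Theorem \ref{T2} is balanced.
\end{propo}

\begin{proof}
Otherwise there are $u_j\in\mathcal S$ for which $T_j=T_{u_j}$ satisfies $\|T_j\|\to\infty$. Since $\det T_j=1$, after composing $T_j$ with a rotation we have
\[
|T_je_1|\to\infty,\qquad|T_je_n|\to0.
\]
The functions $v=u_j\circ T_j$ are balanced and bounded in $L^{p^*}$, and they solve \eqref{P} in $D=T_j^{-1}\Omega$. Below, $\Theta$ and $P$ refer to $v$, and constants do not depend on $j$. Note that $P\ge\lambda\|v\|_p^p>0$.

Chords of $D$ parallel to $e_1$ have length at most ${\rm diam}\,\Omega/|T_je_1|$. Therefore
\begin{equation}\label{thin}
\|w\|_p\le o(1)\|\nabla w\|_p\quad\text{for all }w\in W_0^{1,p}(D).
\end{equation}
The normal $\nu_D(x)$ is a positive multiple of $T_j^t\nu(T_jx)$. Since $\Omega$ is star-shaped,
\begin{equation}\label{normal}
\frac{|e_n\cdot\nu_D(x)|}{x\cdot\nu_D(x)}=\frac{|T_je_n\cdot\nu(T_jx)|}{T_jx\cdot\nu(T_jx)}\le C|T_je_n|\quad\text{on }\partial D.
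\end{equation}

Let $\eps_1>0$ be small. Call an interval $[m,m+1]$, $m\in\mathbb Z$, \emph{bad} if $\int_{m<x_n<m+1}|v|^{p^*}>\eps_1$. There are at most $N=C/\eps_1$ bad intervals. Let $d(t)$ be the distance from $t$ to their union, with $d=\infty$ if there are none. For $R\ge1$, put $\eta=\min\{1,d(x_n)/R\}$. Testing the equation with $\eta^pv$ gives
\[
\|\nabla(\eta v)\|_p^p\le C\int\eta^p|v|^{p^*}+C\|\eta v\|_p^p+CR^{-p}\|v\|_p^p.
\]
The function $\eta$ vanishes on the bad slabs. The H\"older and Sobolev inequalities on each of the other unit slabs give
\[
\int\eta^p|v|^{p^*}\le C\eps_1^{p/n}\big(\|\nabla(\eta v)\|_p^p+\|\eta v\|_p^p\big).
\]
Fix $\eps_1$ so small that this term can be absorbed, and use \eqref{thin}. For large $j$ we obtain, with $C$ independent of $R$,
\begin{equation}\label{far}
\int_{d(x_n)>R}|\Theta|\le C\int_{d(x_n)>R}\big(|\nabla v|^p+|v|^{p^*}+|v|^p\big)\le CR^{-p}\|v\|_p^p\le CR^{-p}P.
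\end{equation}

Now let $\phi(t)=\int_{-\infty}^t\min\{1,(R+1-d(s))_+\}\,ds$. Then $0\le\phi'\le1$, $\phi'=1$ where $d\le R$, and $0\le\phi\le N(2R+3)$. Formula \eqref{poh} with $V=\phi(x_n)e_n$, together with \eqref{normal}, yields
\[
\Big|\int\phi'(x_n)\Theta_{nn}\Big|\le CNR\,|T_je_n|\,P.
\]
Combining this with \eqref{iso} and \eqref{far},
\[
\frac Pn=\int\Theta_{nn}\le C\big(R^{-p}+NR|T_je_n|\big)P.
\]
Choosing first $R$ and then $j$ large gives a contradiction.
\end{proof}

We recall the standard local estimate. For a balanced family of solutions with fixed $\lambda$, and for $r>0$, there are $\eps_0,C>0$ with the following property. If $0<\rho\le1$ and $\int_{B_{2\rho}(x)}|u|^{p^*}\le\eps_0$, then
\begin{equation}\label{loc}
\begin{gathered}
\sup_{B_\rho(x)}|u|\le C\Big(\rho^{-n}\int_{B_{2\rho}(x)}|u|^r\Big)^{1/r},\\
\int_{B_{\rho/2}(x)}\big(|\nabla u|^p+|u|^{p^*}\big)\le C\rho^{n-p}\sup_{B_\rho(x)}|u|^p.
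\end{gathered}
\end{equation}
The first bound is Moser's iteration \cite{Se,Tr}. Its initial step uses the smallness of $|u|^{p^*-p}$ in $L^{n/p}$ to gain integrability, as in \cite{GV,CPY}. The second is Caccioppoli's inequality, since the first with $r=p^*$ gives $|u|^{p^*-p}\le C\rho^{-p}$. The test functions have the form $\chi^p|u|^\beta u$ with $\beta\ge0$, so the balls may meet $\partial\Omega$. The constants do not depend on $q$, because $|u|^{q}\le|u|^{p^*}+|u|^p$.

\begin{propo}\label{UI}
Let $n>p^2+p$ and $\lambda>0$. If $u_j$ is a balanced sequence of solutions of \eqref{P}, with exponents $q_j\in(p,p^*]$ and bounded affine energy, then $|u_j|^{p^*}$ is uniformly integrable.
\end{propo}

\begin{proof}
Suppose not. Along a subsequence, $m(t)=\lim_j\int_{|u_j|>t}|u_j|^{p^*}$ exists for all integers $t\geq 1$ and decreases to some $m>0$. The condition $n>p^2+p$ means $p^*-p<1$. Fix $\theta,\tau\in(0,1)$ with
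\begin{equation}\label{theta}
\theta-p\tau>p^*-p,
\end{equation}
and set $\gamma=1-\theta/p$, $r=\gamma p^*$ and $K=\theta/\tau>\theta$.

Let $\eta\in(0,m)$ be small, as specified in Step 1. Choose an integer $t_0\ge1$ with $m(t_0)\le m+\eta/2$. For large $j$ there is $h_j$ with
\begin{equation}\label{h}
\int_{t_0<|u_j|<h_j}|u_j|^{p^*}\le\eta\le\int_{t_0<|u_j|\le h_j}|u_j|^{p^*}.
\end{equation}
Since $m(t_0)-m(t)\le\eta/2$ for all integers $t\geq t_0$, we have $h_j\to\infty$. We now drop the index $j$.

\emph{Step 1: level sets.} Let $Z(t)=\int_{|u|>t}|u|^{p^*-\theta}$. For $t\ge1$, test the equation with ${\rm sign}(u)[((|u|-t)_++\eps)^{1-\theta}-\eps^{1-\theta}]$. Applying the Sobolev inequality and letting $\eps\to0$, we find
\begin{equation}\label{Y}
\Big(\int(|u|-t)_+^r\Big)^{p/p^*}\le CZ(t).
\end{equation}
For $t\ge t_0$, split $Z(2t)$ according to whether $|u|\ge h$ or $|u|<h$. On the second set, write $|u|^{p^*-\theta}=|u|^{p^*-p}|u|^{\gamma p}$ and note that $|u|\le2(|u|-t)$. H\"older's inequality, \eqref{h} and \eqref{Y} give
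\[
Z(2t)\le Ch^{-\theta}+C_1\eta^{p/n}Z(t),
\]
with $C_1$ independent of $\eta$ and $t_0$. We fix $\eta$ so that $C_1\eta^{p/n}\le2^{-K}$. Iterating,
\begin{equation}\label{Z}
Z(t)\le C(h^{-\theta}+t^{-K})\quad\text{for }t\ge t_0.
\end{equation}
Put $\ell=h^\tau$ and $\rho=h^{-\theta/(n-p)}$. Then \eqref{Y} and \eqref{Z} give $\int(|u|-\ell)_+^r\le C\rho^n$. Hence
\begin{equation}\label{avg}
R^{-n}\int_{B_R(x)}|u|^r\le C\ell^r\quad\text{for all }x\text{ and all }R\ge\rho.
\end{equation}

\emph{Step 2: the local Pohozaev identity.} By \eqref{loc} and \eqref{avg}, there is $C_2$ such that $|u(x)|>C_2\ell$ implies $\int_{B_{2\rho}(x)}|u|^{p^*}>\eps_0$. Thus $\{|u|>C_2\ell\}$ is covered by a bounded number of balls of radius $4\rho$. Fix one of them, and centre the following balls at its centre.

Since $\|u\|_{p^*}$ is bounded, there is $R\in[4\rho,C\rho]$ with $\int_{B_{4R}\setminus B_{R/4}}|u|^{p^*}\le\eps_0$. By \eqref{loc} and \eqref{avg},
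\[
J:=\int_{B_{2R}\setminus B_R}\big(|\nabla u|^p+|u|^{p^*}+R^{-p}|u|^p\big)\le C\rho^{n-p}\ell^p=Ch^{p\tau-\theta}.
\]
If $B_{2R}$ contains a point $y\in\partial\Omega$, let $x_0=y+8R\nu(y)$. Otherwise let $x_0$ be the centre. For large $j$ we have $(x-x_0)\cdot\nu\le0$ on $\partial\Omega\cap B_{2R}$.

Let $\chi\ge0$ be a standard cutoff, equal to $1$ on $B_R$ and supported in $B_{2R}$. Formula \eqref{poh} with $V=(x-x_0)\chi$ gives $\int\chi\,{\rm tr}\,\Theta\le CJ$. Testing the equation with $\chi u$ gives
\[
\int\chi\,{\rm tr}\,\Theta=\lambda\int\chi|u|^p+\Big(\frac nq-\frac n{p^*}\Big)\int\chi|u|^q+O(J).
\]
Hence $\int_{B_R}|u|^p\le Ch^{p\tau-\theta}$. Summing over the balls and using \eqref{theta},
\begin{equation}\label{top}
\int_{C_2\ell<|u|\le h}|u|^{p^*}\le Ch^{p^*-p+p\tau-\theta}\to0.
\end{equation}

\emph{Step 3: conclusion.} For an integer $t_1\ge t_0$, a dyadic decomposition and \eqref{Z} give
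\[
\int_{t_1<|u|\le C_2\ell}|u|^{p^*}\le C(\ell/h)^\theta+Ct_1^{\theta-K}.
\]
Fix $t_1$ so that the last term is at most $\eta/4$. The integral over $\{t_0<|u|\le t_1\}$ is at most $\eta/2+o(1)$. With \eqref{top}, we get $\int_{t_0<|u|\le h}|u|^{p^*}\le3\eta/4+o(1)$. This contradicts \eqref{h}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Part (i) follows from Proposition \ref{nondeg}. If $n>p^2+p$, Proposition \ref{UI} shows that \eqref{loc} applies on all balls of some fixed radius. So $\mathcal S$ is bounded in $L^\infty$.

A sequence in $\mathcal S$ then has a subsequence that converges to some $u$, weakly in $W_0^{1,p}$ and strongly in every $L^s$ with $s<\infty$. If $u\ne0$, the equation and Proposition \ref{PS}(i) give strong convergence in $W_0^{1,p}$. If $u=0$, then $\E_p^p(u_j)=\|u_j\|_{q_j}^{q_j}+\lambda\|u_j\|_p^p\to0$, and we use (i).
\end{proof}

\section{Proof of the existence theorems}

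\begin{proof}[Proof of Theorem \ref{T1}]
By Proposition \ref{index}, $c_k(p^*)>0$ for all large $k$. Fix such a $k$. H\"older's inequality gives $c_k(q)\ge|\Omega|^{p/p^*-p/q}c_k(p^*)$. Also $\|u\|_q\to\|u\|_{p^*}$ as $q\uparrow p^*$, uniformly on each $A\in\mathcal F_k$. Hence $c_k(q)\to c_k(p^*)$.

Let $q_j\uparrow p^*$. By Proposition \ref{PS}, problem \eqref{P} with exponent $q_j$ has a solution $v_j$ with $\|v_j\|_{q_j}^{q_j-p}=c_k(q_j)$. These solutions have bounded affine energy. By Theorem \ref{T2}, a subsequence converges in $W^{1,p}_0(\Omega)$ to a function $u_k$ with $\|u_k\|_{p^*}^{p^*-p}=c_k(p^*)>0$. Since $\E_p^p$ is $C^1$ near $u_k$, this function solves the critical problem. Finally,
\[
\E_p^p(u_k)\ge\|u_k\|_{p^*}^{p^*}=c_k(p^*)^{n/p}\to\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Write $c_k=c_k(p^*)$. By Proposition \ref{PS}, it suffices to find $k$ with $0<c_k<S$. Every set in $\mathcal F_k$ contains a function with $\E_p^p(u)\ge\lambda_k^\A\|u\|_p^p$. So, for $\lambda<\lambda_k^\A$, \eqref{Sob} and H\"older's inequality give
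\begin{equation}\label{ck}
0<S\big(1-\lambda_+/\lambda_k^\A\big)\le c_k\le(\lambda_k^\A-\lambda)|\Omega|^{p/n}.
\end{equation}
This proves (i).

Let $p=2$ and $n\ge4$. The range $0<\lambda<\lambda_1^\A$ is covered by \cite[Theorem 1.2]{LM}. So assume $\lambda_k^\A\le\lambda<\lambda_{k+1}^\A$. By \eqref{ck}, we only need $c_{k+1}<S$.

Here $H_v^2(\zeta)=B_v\zeta\cdot\zeta$ for a positive matrix $B_v$, which is even and continuous in $v$. By \eqref{vol}, $\E_2^2(v)=n\det(\int\nabla v\otimes\nabla v)^{1/n}$, as observed in \cite{ST}. Proposition \ref{basic}(iv) then gives $\det B_v=1$.

\emph{Step 1: a regular set of index at least $k$.} We adapt an idea of \cite{DL}. Let $Y=\{v\in X_2:\E_2^2(v)\le\lambda_k^\A+1\}$. By Proposition \ref{basic}(iii), $Y$ is balanced. For $v\in Y$, let $w\in W_0^{1,2}(\Omega)$ solve $-{\rm div}(B_v\nabla w)=v$, and put $\mathcal Kv=w/\|w\|_2$. We have
\[
\int B_v\nabla w\cdot\nabla w\le\|w\|_2,\qquad 1=\int B_v\nabla w\cdot\nabla v\le\|w\|_2^{1/2}\E_2(v).
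\]
By Proposition \ref{basic}(i), $\E_2^2(\mathcal Kv)\le\|w\|_2^{-1}\le\E_2^2(v)$. Thus $\mathcal K:Y\to Y$ is odd and continuous and does not increase the energy.

By the $W^{2,s}$ estimates, some iterate of $\mathcal K$ maps $Y$ into a symmetric set $\mathcal C\subset Y$ that is compact in $C^1(\overline\Omega)$. For every $\eps>0$, the compact set $\mathcal C\cap\{\E_2^2\le\lambda_k^\A+\eps\}$ has index at least $k$. By the neighbourhood property of the index, so does
\[
A=\mathcal C\cap\{\E_2^2\le\lambda_k^\A\}.
\]

\emph{Step 2: adding a bubble.} Assume $0\in\Omega$. Let $U\ge0$ be the Aubin--Talenti function at scale $\eps$, cut off in a small fixed ball and normalized in $L^{2^*}$. With $d=\eps^{(n-2)/2}$, the estimates of \cite{BN} and a direct integration give, for small $\eps$,
\[
\|\nabla U\|_2^2-\lambda\|U\|_2^2\le S-\gamma_\eps,\qquad\int\big(|\nabla U|+U+U^{2^*-1}\big)\le Cd.
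\]
Here $\gamma_\eps=c\eps^2$ for $n\ge5$ and $\gamma_\eps=c\eps^2|\log\eps|$ for $n=4$. Put $U_B(x)=U(B^{-1/2}x)$ for $B=B_v^s$, $v\in A$, $0\le s\le1$. If the fixed ball is small, these functions are supported in $\Omega$. By affine invariance, $\|U_B\|_{2^*}=1$ and $\Phi(U_B)\le S-\gamma_\eps$.

Let $u=tv+U_{B_v}$ with $v\in A$ and $t\in\R$. By Proposition \ref{basic}(i) and the $C^1$ bound on $A$,
\[
\Phi(u)\le S-\gamma_\eps-(\lambda-\lambda_k^\A)t^2+C|t|d.
\]
We also have $|a+b|^{2^*}\ge|a|^{2^*}+|b|^{2^*}-C(|a|^{2^*-1}|b|+|a||b|^{2^*-1})$ and $|t|^{2^*-1}\le|t|+|t|^{2^*}$. For small $\eps$, these give
\[
\|u\|_{2^*}^{2^*}\ge1+c|t|^{2^*}-C|t|d>0.
\]
If $|t|\ge1$, it follows that $\|u\|_{2^*}^2\ge1+ct^2$, and so $\Phi(u)<S\|u\|_{2^*}^2$ for small $\eps$. If $|t|\le1$, then
\[
S\|u\|_{2^*}^2-\Phi(u)\ge\gamma_\eps+(\lambda-\lambda_k^\A)t^2+c|t|^{2^*}-C|t|d.
\]
For $n\ge5$, the right-hand side is at least $\gamma_\eps-C\eps^{n(n-2)/(n+2)}>0$. For $n=4$ and $\lambda>\lambda_k^\A$, it is at least $\gamma_\eps-C\eps^2>0$.

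Finally, define a map on $A\times[-2,2]$ by
\[
(v,s)\mapsto\begin{cases}(1-|s|)v+sU_{B_v},&|s|\le1,\\ {\rm sign}(s)\,U_{B_v^{2-|s|}},&1\le|s|\le2.\end{cases}
\]
It is continuous, odd, nowhere zero, and constant on each of $A\times\{\pm2\}$. It therefore factors through the suspension of $A$, and its image lies in $\mathcal F_{k+1}$. On this compact image $\Phi(u)<S\|u\|_{2^*}^2$. Hence $c_{k+1}<S$.
\end{proof}

\section{Proof of the theorem on positive solutions}

The domain of Theorem \ref{T4} is a solid of revolution containing infinitely many thin horizontal layers. Each layer is slightly wider than its surroundings. For a given $\lambda>0$, all but finitely many layers will carry a local minimizer of $\Phi$ among rotation invariant functions.

Let $n\ge3$. Write $x=(z,y)\in\R^{n-1}\times\R$ and $t=\log|z|$. A function is \emph{symmetric} if it depends only on $(t,y)$. We call $\Sigma(a,b)=\{a<t<b\}$ a cylinder of width $b-a$, and define
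\[
e(L)=\inf\big\{\E_p^p(u):u\in W_0^{1,p}(\Sigma(a,a+L))\text{ symmetric},\ \|u\|_{p^*}=1\big\}.
\]
By affine invariance, $e(L)$ does not depend on $a$. It is nonincreasing in $L$, and $e(L)\ge S$.

All functions in this section are symmetric and belong to $W_0^{1,p}(\Sigma(-2,3))$. For $u\ne0$, put
\[
\delta(u)=\frac{\|\nabla_zu\|_p}{\|\partial_yu\|_p},\qquad\tilde u(z,y)=\delta(u)^{1/p^*}u(z,\delta(u)y).
\]
Then $\delta(\tilde u)=1$, and $\tilde u$ has the same affine energy and $L^{p^*}$ norm as $u$. The norm $\Psi_\xi(\tilde u)^{1/p}$ is even and $O(n-1)$-invariant. It is therefore comparable to $|\xi'|\|\nabla_z\tilde u\|_p+|\xi_n|\|\partial_y\tilde u\|_p$, where $\xi=(\xi',\xi_n)$. So the functions $\tilde u$ are balanced.

Since $n\ge3$, the exponent $p^*$ is subcritical for functions of two variables. Thus symmetric functions embed compactly in $L^{p^*}_{\rm loc}$. For some $s>p^*$, the Poincar\'e inequality in $z$ and the planar Sobolev inequality give
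\begin{equation}\label{sym}
\|\tilde u\|_{W^{1,p}}+\|\tilde u\|_s\le C\E_p(u),\qquad\|u\|_p^p=\delta(u)^{p/n}\|\tilde u\|_p^p.
\end{equation}

The next two propositions follow the concentration-compactness method of Lions \cite{Li}.

\begin{propo}\label{cut}
Let $\|u\|_{p^*}=1$ and $\E_p^p(u)\le M$, and let $N\ge2$ be an integer. There are cutoffs $0\le\chi_l(y)\le1$, $l\in\mathbb Z$, supported in non-overlapping intervals of length $N\delta(u)$, such that the pieces $\chi_lu$ and their masses $m_l=\|\chi_lu\|_{p^*}^{p^*}$ satisfy
\[
\sum_l\E_p^p(\chi_lu)\le\E_p^p(u)+\frac{C(M)}N,\qquad\sum_lm_l\ge1-\frac{C(M)}N.
\]
\end{propo}

\begin{proof}
We may assume $\delta(u)=1$. For some $k\in\{0,\dots,N-1\}$, the union of the slabs $\{lN+k<y<lN+k+1\}$ carries at most $C/N$ of $\int(|\nabla u|^p+|u|^p+|u|^{p^*})$. Let $\chi_l$ equal $1$ between two consecutive slabs and decrease linearly to $0$ at their midplanes. By Proposition \ref{basic}(i),
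\[
\sum_l\E_p^p(\chi_lu)\le\sum_l\int H_u^p(\nabla(\chi_lu))\le\E_p^p(u)+C/N.
\]
Mass is lost only on the chosen slabs.
\end{proof}

\begin{propo}\label{cyl}
\begin{itemize}
\item[\rm(i)] The function $e$ is locally Lipschitz.
\item[\rm(ii)] Let $u_i\ge0$ be supported in $\Sigma(a-o(1),a+L+o(1))$, with $\|u_i\|_{p^*}=1$ and $\E_p^p(u_i)\to e(L)$. After translations in $y$, a subsequence of $\tilde u_i$ converges in $L^{p^*}$ to a minimizer $v$ for $e(L)$.
\item[\rm(iii)] This minimizer is positive in $\Sigma(a,a+L)$, and $\int_{|y|>R}|\nabla v|^p\le C\exp(-cR)$.
\end{itemize}
\end{propo}

\begin{proof}
(i) An affine change of the variable $t$ that moves the two walls by at most $\eps$ induces a diffeomorphism with differential $I+O(\eps)$. By Proposition \ref{basic}(i), it multiplies the quotient $\E_p^p(u)/\|u\|_{p^*}^p$ of a balanced function by at most $1+C\eps$.

(ii) Apply Proposition \ref{cut} to $\tilde u_i$ with $N$ fixed. By (i),
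\[
1+\frac CN+o(1)\ge\sum_lm_l^{p/p^*}\ge\big(\max_lm_l\big)^{-p/n}\Big(1-\frac CN\Big).
\]
So some slab of thickness $N$ carries mass at least $1-C/N-o(1)$. Hence the sequence is tight after translations. A subsequence converges to some $v$, weakly in $W^{1,p}$ and strongly in $L^{p^*}$, and $v\in W^{1,p}_0(\Sigma(a,a+L))$. We may assume that the norms $\Psi_\xi(\tilde u_i)^{1/p}$ converge uniformly on the sphere. Their limit is at least $\Psi_\xi(v)^{1/p}$, so $\E_p^p(v)\le e(L)$.

(iii) Averaging test functions over $O(n-1)$ shows that $\Delta_p^\A v=e(L)v^{p^*-1}$ in the cylinder. The cylinder is connected, so $v>0$ by the weak Harnack inequality \cite{Tr}.

Let $E(R)=\int_{|y|>R}|\nabla v|^p$. Test the equation with $\min\{1,(|y|-R)_+\}v$, and use the Poincar\'e inequality in $z$ and the Sobolev inequality. This gives
\[
E(R+1)\le C\big(E(R)-E(R+1)\big)+CE(R)^{p^*/p}.
\]
Since $E(R)\to0$, there is $\vartheta<1$ with $E(R+1)\le\vartheta E(R)$ for large $R$.
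\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
\emph{Step 1: the domain.} Let $a_j=4^{-j}$ and $b_j=2\cdot4^{-j}$. Choose $G\in C^\infty(\R)$ such that $G'\ge0$ and $G'$ vanishes exactly on $\{0\}\cup\bigcup_{j\ge1}[a_j,b_j]$. Put $y_j=G(a_j)$.

For $j\geq 1$, choose smooth functions $\beta_j\ge0$ with pairwise disjoint compact supports, such that $\beta_j$ is supported in $(b_{j+1},a_{j-1})$ and equals $1$ near $[a_j,b_j]$. We consider numbers $w_j>0$ so small that
\[
w_j\|\beta_j\|_{C^j}\le2^{-j},\qquad w_j|\beta_j'|\le G'/2,\qquad w_j<y_{j-1}-y_j.
\]
Then $G_+=G+\sum_jw_j\beta_j$ is smooth, and $G_+'\ge G'/2$. The planar region
\[
\{(t,y):G(t-1)<y<G_+(t),\ \ G(-1)<y<G(1)\}
\]
lies between two disjoint smooth graphs. Close it smoothly by fixed caps at the top and the bottom, within $-2<t<3$. Let $\Omega\subset\R^n$ be the corresponding solid of revolution. It is a bounded $C^\infty$ domain.

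Fix $j$. Write $a=a_j$, $b=b_j$, $w=w_j$, $L=1+b-a$, and let $\Lambda=\Lambda_j$ be the layer $\{y_j<y<y_j+w\}$. We shall impose smallness conditions on $w$ that depend on $j$ but not on the other $w_i$. The domain has three properties.
\begin{itemize}
\item[(a)] As $w,d\to0$, we have $\Omega\cap\{|y-y_j|\le d\}\subset\Sigma(a-o(1),a+L+o(1))$, uniformly in the other $w_i$.
\item[(b)] $\Omega$ meets neither $\{t\ge1+a,\ y\le y_j\}$ nor $\{t\le b,\ y\ge y_j+w\}$.
\item[(c)] Let $w$ be small, and let $L_w$ be the largest width of a horizontal slice of $\overline\Omega\cap\overline\Lambda$. Then $L_w\ge L$. It is attained at a height $y_*\in(y_j,y_j+w)$, near which both walls are smooth graphs over $y$.
\end{itemize}
Properties (a) and (b) follow from the monotonicity of $G$ and $G_+$. For (c), the slice at height $y$ is $[t_-(y),t_+(y)]$, where
\[
t_-\le a,\quad G_+(t_-)=y,\qquad t_+\ge1+b,\quad G(t_+-1)=y.
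\]
The functions $t_\pm$ are continuous on $[y_j,y_j+w]$ and smooth inside. As $y\downarrow y_j$, we have $t_+'\to\infty$ while $t_-'$ stays bounded. As $y\uparrow y_j+w$, the roles are reversed. So $t_+-t_-$ has its maximum in the interior.

\emph{Step 2: a constrained problem.} Choose $\eta\in(0,\frac12)$ so that
\begin{equation}\label{eta}
S(1-m)^{p/p^*}>e(1)\big(1-m^{p/p^*}\big)\quad\text{for }1-\eta\le m<1.
\end{equation}
For $0<\lambda\le j$, put
\[
\mathcal U=\Big\{u\in X_{p^*}\text{ symmetric}:\int_\Lambda|u|^{p^*}\ge1-\eta\Big\},\qquad\kappa=\inf_{\mathcal U}\Phi.
\]
If $u\in\mathcal U$ and $\Phi(u)\le e(1)$, then $\E_p^p(u)\le e(1)+j|\Omega|^{p/n}$. By \eqref{sym} and H\"older's inequality, $\frac12\le C(w/\delta(u))^{1-p^*/s}$. Therefore
\begin{equation}\label{small}
\delta(u)\le Cw,\qquad\lambda\|u\|_p^p\le C\delta(u)^{p/n},
\end{equation}
where $C$ may depend on $j$ but not on $\lambda$ or the $w_i$.

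We claim that
\begin{equation}\label{strict}
\kappa<e(L_w)\le e(L).
\end{equation}
Take a minimizer from Proposition \ref{cyl} on $\Sigma(t_-(y_*),t_+(y_*))$. For small $\delta>0$, let $R=\log^2\delta$ and cut the minimizer off to $|y|\le R$. Move both walls inwards by $CR\delta$, as in the proof of Proposition \ref{cyl}(i). Then compress the variable $y$ by the factor $\delta$, translate to the height $y_*$, and normalize in $L^{p^*}$.

By (c), if $C$ is large and $\delta$ is small, the resulting function $u$ belongs to $W_0^{1,p}(\Omega\cap\Lambda)$. By Propositions \ref{basic}(i) and \ref{cyl}(iii),
\[
\Phi(u)\le e(L_w)+C\exp(-cR)+CR\delta-c\lambda\delta^{p/n},
\]
with positive constants independent of $\delta$. Since $p<n$, this proves \eqref{strict}.

\emph{Step 3: flattening sequences.} Let $u_i\in\mathcal U$ satisfy $\delta(u_i)\to0$ and $\Phi(u_i)\le e(L')$ for some fixed $L'\ge1$. The domain and $\lambda\in(0,j]$ may depend on $i$. Apply Proposition \ref{cut} with $N_i\to\infty$ and $N_i\delta(u_i)\to0$. Call a piece \emph{near} if its interval meets $[y_j,y_j+w]$.

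Suppose that every near piece lies in a cylinder of width $L'+o(1)$. We claim that $\Phi(u_i)\to e(L')$, and that there are near pieces $u_i'$ with
\begin{equation}\label{piece}
\|u_i-u_i'\|_{p^*}\to0,\qquad\E_p^p(u_i')\to e(L').
\end{equation}
Let $m$ be the total mass of the near pieces, so that $1-\eta-o(1)\le m\le1$. Use \eqref{small}, the continuity of $e$, and \eqref{Sob} for the other pieces. We get
\[
e(L')\ge\Phi(u_i)\ge e(L')\sum_{\rm near}m_l^{p/p^*}+S(1-m)^{p/p^*}-o(1).
\]
The sum is at least $m^{p/p^*}$, and $e(L')\le e(1)$. So \eqref{eta} forces $m\to1$. Then the sum tends to $1$, and hence the largest near mass tends to $1$. The claim follows.

\emph{Step 4: $\kappa$ is attained.} Fix the domain and $\lambda$, and let $u_i\ge0$ be a minimizing sequence. Suppose that $\delta(u_i)\to0$ along a subsequence. By (c) and the compactness of $\overline\Omega$, Step 3 applies with $L'=L_w$. It gives $\kappa=e(L_w)$, contrary to \eqref{strict}.

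So $\delta(u_i)$ is bounded below, and it is bounded above by \eqref{small}. Hence $u_i$ is bounded in $W_0^{1,p}(\Omega)$ and, by symmetry, relatively compact in $L^{p^*}$. Lower semicontinuity yields a minimizer $u\ge0$ in $\mathcal U$.

\emph{Step 5: the constraint is inactive for small $w$.} Suppose that there are domains with $w\to0$, parameters in $(0,j]$, and minimizers $u_i\geq 0$ with $\int_\Lambda u_i^{p^*}=1-\eta$. By \eqref{small}, \eqref{strict} and (a), Step 3 applies with $L'=L$.

By \eqref{piece} and Proposition \ref{cyl}, after dilations and translations in $y$ that preserve the $L^{p^*}$ norm, a subsequence of $u_i$ converges in $L^{p^*}$ to a function $v$ that is positive on $\Sigma(a,1+b)$. Let $\{\alpha_i<y<\alpha_i'\}$ be the image of $\Lambda$.

If $\alpha_i$ were bounded below along a subsequence, then (b) would force $v=0$ on $\{1+a<t<1+b,\ y<-C\}$ for some $C$. So $\alpha_i\to-\infty$. In the same way, the second part of (b) gives $\alpha_i'\to+\infty$. Hence $\int_\Lambda u_i^{p^*}\to1$, a contradiction.

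\emph{Step 6: conclusion.} For each $j$, fix $w_j$ so small that (c) holds and, for all $0<\lambda\le j$, the constraint is inactive and $\kappa\ge S/2$. The last requirement can be met because $\kappa\ge S-Cw^{p/n}$, by \eqref{Sob} and \eqref{small}. This determines $\Omega$.

Let $\lambda>0$ and $j\ge\lambda$. The minimizer $u$ is a local minimizer of $\Phi$ among the symmetric functions in $X_{p^*}$. Averaging test functions over $O(n-1)$ shows that it is a critical point of $\Phi|_{X_{p^*}}$. Thus $\kappa^{1/(p^*-p)}u$ is a nonnegative solution of \eqref{P}. It is $C^1$, and it is positive by the weak Harnack inequality.

More than half of the mass of this solution lies in $\Lambda_j$, and the layers are disjoint. So different $j$ give different solutions. Since $S/2\le\kappa\le e(1)$, their affine energies are bounded and their $L^{p^*}$ norms are bounded away from zero. Since $w_j\to0$, no subsequence converges in $L^{p^*}$. Being symmetric, they are therefore unbounded in $W_0^{1,p}(\Omega)$.
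\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BG} J. Bourgain, M. Gromov, Estimates of Bernstein widths of Sobolev spaces, Lecture Notes in Math. 1376, Springer, 1989, 176--185.

\bibitem{BN} H. Brezis, L. Nirenberg, Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents, Comm. Pure Appl. Math. 36 (1983), 437--477.

\bibitem{CPY} D. Cao, S. Peng, S. Yan, Infinitely many solutions for $p$-Laplacian equation involving critical Sobolev growth, J. Funct. Anal. 262 (2012), 2861--2902.

\bibitem{CFP} A. Capozzi, D. Fortunato, G. Palmieri, An existence result for nonlinear elliptic problems involving critical Sobolev exponent, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 2 (1985), 463--470.

\bibitem{CFS} G. Cerami, D. Fortunato, M. Struwe, Bifurcation and multiplicity results for nonlinear elliptic problems involving critical Sobolev exponents, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 341--350.

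\bibitem{DL} M. Degiovanni, S. Lancelotti, Linking solutions for $p$-Laplace equations with nonlinearity at critical growth, J. Funct. Anal. 256 (2009), 3643--3659.

\bibitem{DMS} M. Degiovanni, A. Musesti, M. Squassina, On the regularity of solutions in the Pucci--Serrin identity, Calc. Var. Partial Differential Equations 18 (2003), 317--334.

\bibitem{DS} G. Devillanova, S. Solimini, Concentration estimates and multiple solutions to elliptic problems at critical growth, Adv. Differential Equations 7 (2002), 1257--1280.

\bibitem{FR} E. Fadell, P. Rabinowitz, Generalized cohomological index theories for Lie group actions with an application to bifurcation questions for Hamiltonian systems, Invent. Math. 45 (1978), 139--174.

\bibitem{FLY} R. L. Frank, Y. Li, D. Yang, Stability for the affine Sobolev inequality and its critical points for $p\ge2$, arXiv:2607.06415.

\bibitem{Gh} N. Ghoussoub, Duality and Perturbation Methods in Critical Point Theory, Cambridge University Press, 1993.

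\bibitem{GV} M. Guedda, L. V\'eron, Quasilinear elliptic equations involving critical Sobolev exponents, Nonlinear Anal. 13 (1989), 879--902.

\bibitem{HJM} J. Haddad, C. H. Jim\'enez, M. Montenegro, From affine Poincar\'e inequalities to affine spectral inequalities, Adv. Math. 386 (2021), 107808.

\bibitem{He} L. I. Hedberg, On certain convolution inequalities, Proc. Amer. Math. Soc. 36 (1972), 505--510.

\bibitem{HL} Q. Huang, A.-J. Li, Optimal Sobolev norms in the affine class, J. Math. Anal. Appl. 436 (2016), 568--585.

\bibitem{LM} E. J. F. Leite, M. Montenegro, Least energy solutions for affine $p$-Laplace equations involving subcritical and critical nonlinearities, arXiv:2202.07030.

\bibitem{LM2} E. J. F. Leite, M. Montenegro, Towards existence theorems to affine $p$-Laplace equations via variational approach, Calc. Var. Partial Differential Equations 63 (2024).

\bibitem{LRS1} E. J. F. Leite, H. Ramos Quoirin, K. Silva, Some applications of the Nehari manifold method to functionals in $C^1(X\setminus\{0\})$, arXiv:2409.05138.

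\bibitem{LRS2} E. J. F. Leite, H. Ramos Quoirin, K. Silva, Further applications of the Nehari manifold method to functionals in $C^1(X\setminus\{0\})$, arXiv:2502.06611.

\bibitem{Li} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, part 1, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 109--145.

\bibitem{LYZ} E. Lutwak, D. Yang, G. Zhang, Sharp affine $L_p$ Sobolev inequalities, J. Differential Geom. 62 (2002), 17--38.

\bibitem{MS} F. Mar\'in Sola, Affine variational functionals, isoperimetric problems and stability, arXiv:2610.05403.

\bibitem{PAO} K. Perera, R. P. Agarwal, D. O'Regan, Morse Theoretic Aspects of $p$-Laplacian Type Operators, Amer. Math. Soc., 2010.

\bibitem{PSY} K. Perera, M. Squassina, Y. Yang, Bifurcation and multiplicity results for critical $p$-Laplacian problems, arXiv:1407.4505.

\bibitem{ST} I. Schindler, C. Tintarev, Compactness properties and ground states for the affine Laplacian, Calc. Var. Partial Differential Equations 57 (2018), arXiv:1708.02413.

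\bibitem{Se} J. Serrin, Local behavior of solutions of quasi-linear equations, Acta Math. 111 (1964), 247--302.

\bibitem{Sz} A. Szulkin, Ljusternik--Schnirelmann theory on $C^1$-manifolds, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 5 (1988), 119--139.

\bibitem{Tr} N. S. Trudinger, On Harnack type inequalities and their application to quasilinear elliptic equations, Comm. Pure Appl. Math. 20 (1967), 721--747.

\end{thebibliography}

\end{document}
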